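\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Genus minimizers in lens spaces and linking numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Greene and Ni showed that a homology class in a lens space can contain infinitely many knots of least rational genus, which settled a question of Rasmussen. We give a short, elementary proof in which the knots are told apart by a linking number in the double cover. It applies to the order two class in $L(4m,q)$ whenever $q\not\equiv 2m\pm1\pmod{4m}$.
\end{abstract}

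\section{Introduction}

The Thurston norm carries no information about a lens space, whose second homology vanishes. Turaev \cite{Tu} proposed a substitute: fix a torsion class in first homology, and ask for the least complicated surface whose boundary wraps around a knot in that class. This problem is conveniently phrased in terms of the rational genus of Calegari and Gordon \cite{CG}.

Let $K$ be an oriented knot in a rational homology sphere, with tubular neighborhood $\nu(K)$ and meridian $\mu$. By a {\it rational Seifert surface} for $K$ we mean a connected oriented surface $F$, properly embedded in the exterior of $K$, whose boundary is a nonempty family of parallel curves all running in the direction of $K$. Put
$$d(F)=|\mu\cdot\partial F|,\qquad g_r(K)=\min_F\frac{\max\{0,-\chi(F)\}}{2\,d(F)}.$$
We call $K$ a {\it genus minimizer} if no homologous knot has smaller {\it rational genus} $g_r$.

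Every homology class in $L(p,q)$ has a distinguished representative, its {\it simple knot}, formed from one arc in a meridian disk of each Heegaard solid torus. Motivated by the Berge conjecture, Rasmussen \cite{Ras} asked whether simple knots are genus minimizers, and whether they are the only ones. Ni and Wu \cite{NW} used Heegaard Floer homology to show that they are minimizers. Greene and Ni showed that there can be others.

\begin{thm}[{\cite[Theorem 1.1]{GN}}]\label{thm:GN}
For infinitely many triples $(p,q,a)$, the class $a\in H_1(L(p,q))$ contains a genus minimizer other than its simple knot. Indeed, for infinitely many triples it contains infinitely many pairwise non-isotopic genus minimizers.
\end{thm}

To prove the stronger assertion, Greene and Ni take a curve on the incompressible one-sided surface in $L(2k,1)$, apply annulus twists \cite{Os}, and distinguish the resulting knots by hyperbolic volume. This requires a surgery description, a computer check that a six-component link is hyperbolic, and the hyperbolic Dehn surgery theorem in the form given in \cite{NZ}. They also report an independent proof by Baker, based on the work of Baker, Gordon and Luecke on bridge numbers \cite{BGL}; we have not seen its details.

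We prove the following statement using only linking numbers and a Morse function on a Klein bottle.

\begin{thm}\label{thm:main}
If $q\not\equiv 2m\pm1\pmod{4m}$, then the class $2m\in H_1(L(4m,q))$ contains infinitely many pairwise non-isotopic genus minimizers.
\end{thm}

\noindent The triples $(4m,1,2m)$ with $m\ge2$ satisfy the hypothesis, and a class contains only one simple knot. So Theorem~\ref{thm:main} implies both assertions of Theorem~\ref{thm:GN}. The hypothesis cannot be dropped: the excluded lens spaces contain Klein bottles \cite{BW}, and there the minimizer is unique \cite[Theorem 1.2]{GN}. The theorem includes $L(8,1)$, for which \cite{GN} gives a non-simple minimizer but leaves infinitude open. Unlike \cite{GN}, we do not show that our knots are hyperbolic, and we treat only classes of order two.

The idea of closing up a rational Seifert surface and varying the knot on the resulting closed surface is due to Greene and Ni \cite[Sections 3 and 5]{GN}. Linking numbers of covering links are a familiar way to distinguish homotopic knots; see for instance \cite[Section 8]{FNOP}. The pairing we use to compute them is a relative of the Seifert form and of the form of Browder and Livesay \cite{BL}. Our contribution is to observe that the linking number varies quadratically in a family of band sums, and that a parity argument prevents the quadratic term from vanishing. As a result we may start from an arbitrary minimizer, without identifying it or computing its genus. No result cited in this paper is used in the proof.

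Section~\ref{sect:Surface} places a knot of order two on a closed one-sided surface. Section~\ref{sect:Klein} shows that, under our hypothesis, this surface is not a Klein bottle. Section~\ref{sect:Link} constructs the band sums and distinguishes them.


\section{Knots on a one-sided surface}\label{sect:Surface}

All surfaces are embedded. Recall that disjoint $1$--cycles $x,y$ in an oriented rational homology sphere have a linking number $\lk(x,y)=\frac1n\,C\cdot y\in\bQ$, where $\partial C=nx$. It is symmetric and bilinear, it depends only on the class of each cycle in the complement of the other, and it is an integer when $x$ is null-homologous.

In this section $K$ is a knot in a lens space $Y$ whose homology class has order two, and $F$ is a rational Seifert surface for $K$. The two lemmas below are implicit in \cite[Section 3]{GN}.

\begin{lem}\label{lem:two}
We have $d(F)=2$. In particular, the class of $K$ contains a genus minimizer.
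\end{lem}
\begin{proof}
Let $d=d(F)$. The surface $F$ extends to a $2$--chain with boundary $dK$, so $d$ is even. Follow $\mu$ from one point of $\partial F$ to the next, and return along $F$. After a perturbation this gives a loop $c$ crossing $F$ exactly once, so $\lk(K,c)=\pm1/d$. Since $2K$ is null-homologous, $2/d$ is an integer, and $d=2$. Thus $g_r$ takes values in $\frac14\bZ_{\ge0}$ on this class, and attains a minimum.
\end{proof}

We may therefore arrange that $\partial F$ meets each meridian disk of $\nu(K)$ in two antipodal points. Adding the diameters through these points yields a closed connected surface $\Pi\supset K$ with $\chi(\Pi)=\chi(F)$. The orientation of $F$ extends over $\Pi-K$, and it induces the given orientation of $K$ from both sides. Hence:
\begin{equation}\label{eq:parity}
\text{a loop in $\Pi$ reverses orientation if and only if it crosses $K$ an odd number of times.}
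\end{equation}
As $\Pi-K$ is connected, some loop crosses $K$ once. So $\Pi$ is nonorientable, and therefore one-sided in $Y$.

\begin{lem}\label{lem:vary}
If $F$ realizes $g_r(K)$, and $J\subset\Pi$ is a simple closed curve homologous to $K$ in $\Pi$, then $g_r(J)\le g_r(K)$.
\end{lem}
\begin{proof}
Statement \eqref{eq:parity} also holds with $J$ in place of $K$. Hence $\Pi-J$ is connected and orientable. Its orientation cannot extend across $J$, so it induces the same orientation of $J$ from both sides. Removing a neighborhood of $J$ from $\Pi$ thus leaves a rational Seifert surface for $J$ with $d=2$ and Euler characteristic $\chi(\Pi)=\chi(F)$.
\end{proof}


\section{Excluding Klein bottles}\label{sect:Klein}

The next lemma is due to Bredon and Wood \cite[Corollary 6.4]{BW}; see \cite{GT} for another proof. For completeness we include a short argument. It uses a standard device from the study of one-sided surfaces, namely following the slope of the surface through a family of tori (compare \cite{Bar,Rub}).

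\begin{lem}\label{lem:Klein}
If $L(4m,q)$ contains a Klein bottle, then $q\equiv2m\pm1\pmod{4m}$.
\end{lem}
\begin{proof}
Write $L(4m,q)=U_0\cup(T^2\times[0,1])\cup U_1$, where the solid tori $U_0$ and $U_1$ have meridians $(0,1)$ and $(4m,q)$ in $H_1(T^2)=\bZ^2$. A Klein bottle $P$ is one-sided, so some loop has odd intersection number with it. The core of each $U_i$ generates first homology, so it too has odd intersection number with $P$. We may thus assume that $P$ meets each $U_i$ in an odd number of meridian disks, and that the height function on $P\cap(T^2\times[0,1])$ is Morse with distinct critical values.

The regular levels $P\cap(T^2\times\{t\})$ are all homologous mod $2$, so each represents $(0,1)$ mod $2$. Each therefore has essential components. These are parallel, and their common slope $s_t\in\bZ^2/\pm1$ is congruent to $(0,1)$ mod $2$. We have $s_0=(0,1)$ and $s_1=(4m,q)$.

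The slope does not change at a maximum or minimum. At a saddle, the singular component of the level consists of two simple loops $b,c\subset T^2$ with one common point, and the levels just above and below come from its two smoothings. If $b\cdot c=0$, any two curves in these levels have algebraic intersection number zero, so again the slope does not change. Otherwise $b$ and $c$ cross, and the smoothings are single curves in the classes $b+c$ and $b-c$. The old and new slopes then have intersection number $\pm2$. Moreover, a neighborhood of $b\cup c$ in $P$ has Euler characteristic $-1$ and two boundary components, so it contains a M\"obius band.

A Klein bottle does not contain three disjoint M\"obius bands, so the slope changes at most twice. Since $|s_0\cdot s_1|=4m>2$, it changes exactly twice. The middle slope has intersection number $\pm2$ with $s_0$, so it is $(2,j)$ with $j$ odd. Intersecting with $s_1$ gives $2q-4mj=\pm2$, whence $q\equiv2m\pm1\pmod{4m}$.
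\end{proof}


\section{Linking numbers in the double cover}\label{sect:Link}

Let $Y=L(4m,q)$ with $q\not\equiv2m\pm1\pmod{4m}$. Let $\pi\colon\wt Y\to Y$ be the connected double cover, which is again a lens space, and let $\tau$ be the deck transformation. Then $\tau$ preserves orientation, and hence linking numbers. It acts trivially on $H_1(\wt Y)$, because $\pi_*$ is injective and $\pi\tau=\pi$.

\begin{defn}
An oriented knot $J\subset Y$ in the even class $2m$ has two lifts, $\wt J$ and $\tau\wt J$. Set $\ell(J)=\lk(\wt J,\tau\wt J)\in\bQ$.
\end{defn}

Isotopies lift, so $\ell$ is an isotopy invariant. It is unchanged by reversing $J$.

Fix a genus minimizer $K$ in the class $2m$, a surface $F$ realizing $g_r(K)$, and the closed surface $\Pi$ of Section~\ref{sect:Surface}. Since $\Pi$ is one-sided, mod $2$ intersection with $\Pi$ is the unique nontrivial homomorphism $\pi_1(Y)\to\bZ/2$, so it defines the cover. Thus $\Sigma=\pi^{-1}(\Pi)$ divides $\wt Y$ into two pieces exchanged by $\tau$, which we call positive and negative. Furthermore, a loop in $\Pi$ lifts to a closed loop exactly when it preserves the co-orientation, or equivalently the orientation, of $\Pi$. This has two consequences.

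\begin{enumerate}
\item[(a)] Since $K$ lifts to a closed loop $\wt K$, it is two-sided in $\Pi$, and $F$ has two boundary components. If $F$ were an annulus, $\Pi$ would be a Klein bottle, contrary to Lemma~\ref{lem:Klein}. So $F$ has positive genus.
\item[(b)] By \eqref{eq:parity}, the preimage of $\Pi-K$ consists of two disjoint copies $S$ and $\tau S$ of $\Pi-K$, and $\wt K$ has $S$ on one side and $\tau S$ on the other.
\end{enumerate}

For an oriented curve $x$ in $F$, we also write $x$ for its lift to $S$, and we put
$$\hat x=x-\tau x\in H_1(\Sigma).$$
This class depends linearly on $[x]\in H_1(F)$. It satisfies $\tau\hat x=-\hat x$, and it vanishes in $H_1(\wt Y)$.

\begin{lem}\label{lem:band}
For every oriented nonseparating simple closed curve $x\subset F$, there is a genus minimizer $K_x\subset\Pi$ in the class $2m$ with a lift representing $\wt K+\hat x\in H_1(\Sigma)$.
\end{lem}
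\begin{proof}
Remove an open annular neighborhood of $x$ from $\Pi-K$. What remains is connected and oriented. It has two new boundary curves $x'$ and $x''$ which, with the boundary orientation, are parallel to $x$ and $-x$ respectively. Choose disjoint bands in it joining $x'$ and $x''$ to disjoint intervals of $K$, from opposite sides of $K$. We take the band from $x'$ to arrive on the side which lifts, along $\wt K$, to $S$. Let $K_x$ be the band sum of $K$, $x'$ and $x''$.

Since $K$ carries the boundary orientation from both sides, both band sums respect orientations. So $K_x$ is a simple closed curve homologous in $\Pi$ to $K+x-x=K$, and it is a genus minimizer by Lemma~\ref{lem:vary}. Now lift the construction, starting from $\wt K$. By (b), the curve $x'$ and its band lift to $S$, while $x''$ and its band lift to $\tau S$. The resulting lift of $K_x$ represents $\wt K+x-\tau x$.
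\end{proof}

For a cycle $y$ in $\Sigma$, let $y^+$ and $y^-$ be its push-offs into the positive and negative pieces, so that $\tau(y^+)=(\tau y)^-$. Define a bilinear form on $H_1(\Sigma)$ by
$$\langle y,z\rangle=\lk\big(y^+,\tau(z^+)\big)=\lk\big(y,\tau(z^+)\big).$$
It is symmetric because $\tau$ preserves linking numbers. The two lifts of $K_x$ are disjoint, so pushing them to opposite sides of $\Sigma$ does not change their linking number. Hence
\begin{equation}\label{eq:ell}
\ell(K_x)=\langle\wt K+\hat x,\ \wt K+\hat x\rangle.
\end{equation}

\begin{lem}\label{lem:odd}
If oriented simple closed curves $\alpha,\beta\subset F$ meet transversely in a single point, then $\langle\hat\alpha,\hat\beta\rangle$ is an odd integer.
\end{lem}
\begin{proof}
Apply $\tau$ to the first term below and use $\tau\hat\alpha=-\hat\alpha$:
$$\langle\hat\alpha,\hat\beta\rangle=\lk\big(\hat\alpha,\tau(\beta^+)\big)-\lk(\hat\alpha,\beta^-)=-\lk(\hat\alpha,\beta^+)-\lk(\hat\alpha,\beta^-).$$
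The last two linking numbers are integers, since $\hat\alpha$ is null-homologous in $\wt Y$. They differ by $\pm1$, since the annulus between $\beta^+$ and $\beta^-$ meets $\alpha$ once and misses $\tau\alpha$. So their sum is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (a), $F$ contains a once-punctured torus $T$. By Lemma~\ref{lem:odd}, the symmetric form $\langle\hat x,\hat y\rangle$ on $H_1(T)\cong\bZ^2$ is not zero. So there is a primitive class $y$ with $\langle\hat y,\hat y\rangle\ne0$. Extend it to a basis $x,y$ of $H_1(T)$.

For each $n\in\bZ$, the class $x+ny$ is primitive, so it is represented by a nonseparating simple closed curve in $T$. Let $K_n$ be the genus minimizer that Lemma~\ref{lem:band} assigns to this curve. By \eqref{eq:ell},
$$\ell(K_n)=\langle\hat y,\hat y\rangle\,n^2+2\langle\wt K+\hat x,\hat y\rangle\,n+\langle\wt K+\hat x,\wt K+\hat x\rangle.$$
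This polynomial in $n$ is not constant, so the knots $K_n$ represent infinitely many isotopy classes.
\end{proof}


\end{document}
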